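\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ddc}{dd^c}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ec}{\mathscr{E}}
\newcommand{\Gc}{\mathscr{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}

\title{A short proof of equidistribution towards the Green current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be an endomorphism of $\P^k$ of algebraic degree at least two. Dinh and Sibony showed that the normalized pull-backs of a Zariski generic hypersurface under the iterates of $f$ tend to the Green current, and they extended this to positive closed $(1,1)$-currents. We give a short proof of their theorem, with the same exceptional set and the same uniformity. The main step is a dimension count in a space of polynomials. It replaces both the self-intersection inequalities and the potential theory on invariant subvarieties.
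\end{abstract}

\section{Introduction}

Consider a holomorphic map $f:\P^k\to\P^k$ of algebraic degree $d\geq2$, and let $\omega$ be the Fubini-Study form of total volume $1$. The {\it Green current} of $f$ is $T:=\lim d^{-n}(f^n)^*(\omega)$. We use two of its properties: $f^*(T)=dT$, and $T=\omega+\ddc g$ with $g$ continuous, see \cite{Sibony}. A set $E$ is {\it totally invariant} if $f^{-1}(E)=f(E)=E$. This paper gives a new proof of the following results of Dinh and Sibony \cite{DS08}.

\begin{theorem}\label{th_hyp}
The map $f$ admits a totally invariant analytic set $\Ec\neq\P^k$ with the following property. For every hypersurface $H$ of degree $s$ containing no irreducible component of $\Ec$, the currents $d^{-n}(f^n)^*[H]$ tend to $sT$.
\end{theorem}

As in \cite{DS08}, $\Ec$ is the union of the minimal elements among the non-empty totally invariant analytic sets other than $\P^k$. Theorem \ref{th_hyp} is the case $S=s^{-1}[H]$ of the next statement. We also obtain the uniform version \cite[Theorem 7.1]{DS08}, see Theorem \ref{th_uniform} below.

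\begin{theorem}\label{th_current}
Let $S$ be a positive closed $(1,1)$-current of mass $1$ on $\P^k$. Suppose that each irreducible component of $\Ec$ has a point where the local potentials of $S$ are finite. Then $d^{-n}(f^n)^*(S)$ tends to $T$.
\end{theorem}

Here is the plan. With $S=T+\ddc u$ and $Lu:=d^{-1}u\circ f$, the goal is to show that $L^nu\to0$ in $L^1$. If this fails, Jensen's inequality and compactness produce a limit function $w$ and a constant $\alpha>0$ such that, for each $n$, the Lelong number of $w$ is at least $\alpha d^{-n}$ on a whole fiber of $f^n$. Infinitely many of these fibers lie in one totally invariant variety $X$, of dimension $p$ say, and have at least $\gamma d^{pn}$ points. We convert $w$ into polynomials which vanish to high order on the fibers. Along a sparse subsequence, each fiber then gives a subspace occupying a fixed proportion of the polynomials of some large degree on $X$. These subspaces are in direct sum, which is impossible when there are too many of them.

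The construction of $w$, and the idea of adding up the contributions of many iterates, come from \cite{DS08}. There the contributions are measured by the Demailly-M\'eo self-intersection inequality. This requires Siu's theorem and a density argument to control the dimension of the level sets of the Lelong numbers. Moreover, the convergence is proved on each totally invariant subvariety in turn, using weakly plurisubharmonic functions, desingularization and \L ojasiewicz inequalities. None of these tools is needed here. Our dimension count (Section \ref{sec_lelong}) involves only finite sets and Lelong numbers computed in $\P^k$. The variety $X$ enters only through B\'ezout's theorem and its Hilbert polynomial, so its singularities play no role. The analytic input consists of the three textbook facts stated in Section \ref{sec_psh}, and we prove everything we need about totally invariant sets.

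In dimension one, these theorems go back to Brolin, Lyubich and Freire-Lopes-Ma\~n\'e \cite{Brolin,Lyubich,FLM}. Forn\ae ss and Sibony treated generic maps by means of volume estimates \cite{FS}, and Favre and Jonsson treated all maps in dimension two \cite{FJ03,FJ07}. Guedj related the convergence to the decay of Lelong numbers \cite{Guedj03}; Proposition \ref{prop_jacobian} is a variant of his criterion. After \cite{DS08}, Taflin obtained an exponential rate, with an exceptional family of periodic varieties in place of totally invariant ones \cite{Taflin}. His proof also uses analysis on singular varieties. Parra weakened the hypothesis on $S$ to the vanishing of generic Lelong numbers, by reducing to the theorem of Dinh and Sibony \cite{Parra}.

It has recently been shown that irreducible totally invariant sets are linear \cite{LM,MY}. This would remove the singularities from the argument of \cite{DS08}, but not the induction or the self-intersection inequality. We do not use it.

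\section{Plurisubharmonic functions modulo $T$}\label{sec_psh}

This section fixes the notation and collects the analytic tools. We identify the complement of any hyperplane with $\C^k$ in such a way that $\omega=\ddc\frac12\log(1+\|z\|^2)$. A function $u\not\equiv-\infty$ on $\P^k$ is {\it $T$-psh} if in each such chart
\begin{equation}\label{eq_phi}
\varphi:=u+g+\tfrac12\log(1+\|z\|^2)
\end{equation}
is plurisubharmonic (psh). The positive closed $(1,1)$-currents of mass $1$ are the currents $T+\ddc u$ with $u$ $T$-psh. The space $L^1$ is taken with respect to $\omega^k$.

The maximum of $\varphi$ on the ball $\overline B(x,r)$ is a convex increasing function of $\log r$. As $r\to0$, its slope tends to the {\it Lelong number} $\nu(u,x)$. This is also the largest $\nu$ such that $u(z)\leq\nu\log\|z-x\|+O(1)$ near $x$. We set $\nu(u):=\sup_x\nu(u,x)$.

We use the following classical results. For (A), see \cite[Section 3.2]{Hconv} and \cite[Chapter 8]{GZ}. For (B) and (C), see \cite[Theorems 4.4.5 and 4.4.4]{Hormander}.

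\begin{enumerate}
\item[(A)] ({\it Compactness and Hartogs' lemma}) For each $M\geq0$, the $T$-psh functions with $|\max u|\leq M$ form a compact subset of $L^1$. If psh or $T$-psh functions $u_n$ tend to such a function $u$ in $L^1_{\rm loc}$, then $\limsup\max_Ku_n\leq\max_Ku$ for every compact set $K$.

\item[(B)] ({\it H\"ormander}) If $\psi$ is psh on the unit ball of $\C^k$, with $\psi(0)=0$ and $\psi<1$, then the integral of $e^{-\psi}$ on $B(0,1/2)$ is bounded by a constant depending only on $k$.

\item[(C)] ({\it H\"ormander-Bombieri}) If $\psi$ is psh on $\C^k$ and $e^{-\psi}$ is integrable near $x_0$, there is an entire function $P$ with $P(x_0)=1$ such that $|P|^2e^{-\psi}(1+\|z\|^2)^{-3k}$ is integrable on $\C^k$.
\end{enumerate}

Since $f^*(T)=dT$, the operator $Lu:=d^{-1}u\circ f$ acts on $T$-psh functions. Since $f$ is onto, $L$ is injective and $\max Lu=d^{-1}\max u$. It is also continuous. Indeed, if $u_n\to u$, then $(Lu_n)$ is relatively compact by (A), and it tends to $Lu$ in $L^1_{\rm loc}$ off the critical set of $f$. Finally, since $f^n$ is Lipschitz,
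\begin{equation}\label{eq_pullback}
\nu(L^nu,x)\geq d^{-n}\nu(u,f^n(x)).
\end{equation}

The next two lemmas are known, and we recall how they follow from (A)--(C). The first is a weak form of the Skoda-Zeriahi theorem \cite{Zeriahi}. The second is Bombieri's construction \cite{Bombieri}.

\begin{lemma}\label{lem_exp}
Let $u_n\to u$ be $T$-psh functions and let $\delta>\nu(u)$. Then
$$\limsup_{n\to\infty}\int e^{-u_n/(2\delta)}\omega^k<+\infty.$$
\end{lemma}

\begin{proof}
It suffices to bound the integrals near a given point $x$. Define $\varphi_n$ and $\varphi$ by (\ref{eq_phi}), and let $h_n(r)$ and $h(r)$ be their maxima on $\overline B(x,r)$. Since $\log5<2$, we can fix $r>0$ with $h(5r)-h(r)<2\delta$. We have $\limsup h_n(5r)\leq h(5r)$ by (A), and $\liminf h_n(r)\geq h(r)$ by the convergence in $L^1$. So for $n$ large, $h_n(r)$ is bounded below and $h_n(5r)-h_n(r)<2\delta$.

Choose $x_n\in\overline B(x,r)$ with $\varphi_n(x_n)=h_n(r)$. Apply (B), after rescaling, to $(\varphi_n-h_n(r))/(2\delta)$ on $B(x_n,4r)$. This bounds the integral of $e^{-\varphi_n/(2\delta)}$ on $B(x_n,2r)$, which contains $B(x,r)$.
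\end{proof}

\begin{lemma}\label{lem_poly}
Let $u$ be $T$-psh with $u(x_0)>-\infty$, let $F\subset\P^k$ be finite and let $m\geq1$ be an integer. There is a homogeneous polynomial $P$ of degree $3km$, with $P(x_0)\neq0$, which vanishes to order at least $m\nu(u,x)-k$ at each $x\in F$.
\end{lemma}

\begin{proof}
Take a chart containing $F$ and $x_0$, and define $\varphi$ by (\ref{eq_phi}). By upper semi-continuity and (B), $e^{-2m\varphi}$ is integrable near $x_0$. Let $P$ be given by (C) for $\psi=2m\varphi$. As $u+g$ is bounded above, $|P|^2(1+\|z\|^2)^{-m-3k}$ is integrable. Hence $P$ is a polynomial of degree less than $m+2k\leq3km$. Near $x\in F$, the function $|P|^2\|z-x\|^{-2m\nu(u,x)}$ is integrable, which gives the order of vanishing. It remains to homogenize $P$ in degree $3km$.
\end{proof}

\section{Jacobian estimate}

We now bound the limits of $L^nu$ in terms of Lelong numbers. The statement should be compared with \cite{Guedj03} and \cite[Lemma 5.10]{DS08}. Integrating the logarithm of the Jacobian is the method behind the volume estimates of \cite{Guedj04} and \cite[Section 5]{DS08}.

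\begin{proposition}\label{prop_jacobian}
There is a constant $c>0$, depending only on $f$, such that if $T$-psh functions $u_i\leq0$ tend to $u$ and if $n_i\to\infty$, then
$$\limsup_{i\to\infty}\|L^{n_i}u_i\|_{L^1}\leq c\,\nu(u).$$
\end{proposition}

\begin{proof}
Define $J_n$ by $(f^n)^*(\omega^k)=J_n\omega^k$. Locally, $\log J_1$ is the sum of a psh function and a smooth one. So $\phi:=A^{-1}\log J_1-g$ is $T$-psh for a large constant $A$. By (A), the sequence $(L^j\phi)$ is bounded in $L^1$. The chain rule gives
$$\log J_n=A\sum_{j=0}^{n-1}\big(d^jL^j\phi+g\circ f^j\big),$$
whence $\|\log J_n\|_{L^1}\leq c'd^n$ for some constant $c'$.

Let $v\leq0$ be $T$-psh and $\lambda>0$. By Jensen's inequality, and since $f^n$ has topological degree $d^{kn}$,
$$\lambda d^n\|L^nv\|_{L^1}-c'd^n\leq\log\int e^{-\lambda v\circ f^n}J_n\,\omega^k=kn\log d+\log\int e^{-\lambda v}\omega^k.$$
Take $v=u_i$, $n=n_i$ and $\lambda=1/(2\delta)$ with $\delta>\nu(u)$. Dividing by $\lambda d^{n_i}$ and using Lemma \ref{lem_exp}, we get $\limsup\|L^{n_i}u_i\|_{L^1}\leq2c'\delta$. So $c=2c'$ works.
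\end{proof}

\section{Fibers and exceptional sets}

In this section we count the points in the fibers of $f^n$, always without multiplicity. A {\it variety} is a non-empty irreducible analytic subset of $\P^k$, possibly $\P^k$ itself. It is {\it totally periodic} if it is totally invariant under some iterate of $f$. This notion is the same for $f$ and for its iterates.

The following result is due to Dinh and Sibony \cite{DS03}, \cite[Section 6]{DS08}. We count backward orbits as they do, but we use B\'ezout's theorem in place of their ramification current.

\begin{theorem}\label{th_fibers}
The totally periodic varieties are finite in number. Suppose that all of them are totally invariant, which holds after replacing $f$ by an iterate. Then there is $\gamma>0$ such that each $a\in\P^k$ lies in a totally invariant variety $X$ satisfying
$$\#f^{-n}(a)\geq\gamma d^{n\dim X}\quad\mbox{for all }n\geq0.$$
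\end{theorem}

We begin with two remarks, which use that $f$ is finite, open and onto. First, an analytic set $E$ with $f^{-1}(E)\subset E$ is totally invariant. Indeed, the decreasing sequence $f^{-n}(E)$ is stationary, and we can apply $f^n$ to the equality $f^{-n-1}(E)=f^{-n}(E)$.

Second, $f$ permutes the irreducible components of such a set, since $f(E)=E$, and these components are totally periodic. To see this, let $f^l$ fix each component. If $X^\circ$ is the part of a component $X$ lying in no other one, then $f^{-l}(X^\circ)\subset X$. Since $f^l$ is open and $X^\circ$ is dense in $X$, we get $f^{-l}(X)\subset X$.

Let $X$ be a variety and $R$ a homogeneous polynomial with $R\not\equiv0$ on $X$. For $x\in X$, let $\ord^X_xR$ be the largest integer $t$ such that, in an affine chart, $R$ agrees on $X$ near $x$ with a holomorphic function vanishing to order at least $t$ at $x$. The next lemma is a standard use of B\'ezout's theorem; a similar count appears for instance in \cite{LM}.

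\begin{lemma}\label{lem_bezout}
If $p:=\dim X\geq1$, then for all $a\in\P^k$ and $n\geq0$,
$$\sum_{x\in X\cap f^{-n}(a)}\ord^X_xR\leq\deg(X)\deg(R)\,d^{(p-1)n}.$$
\end{lemma}

\begin{proof}
Consider the hypersurfaces $f^{-n}(H)$, where $H$ is a hyperplane through $a$. They have degree at most $d^n$, and their common intersection is the finite set $f^{-n}(a)$. So a generic one does not contain a given variety of positive dimension. Cutting $X$ successively by $p-1$ generic ones, we obtain a set $C$ of pure dimension $1$ which contains $X\cap f^{-n}(a)$ and meets $\{R=0\}$ in a finite set. By B\'ezout's theorem, $\deg(C)\leq\deg(X)d^{(p-1)n}$, and $R$ has $\deg(C)\deg(R)$ zeros on $C$, counted with multiplicity. Parametrizing a branch of $C$ at $x$, we see that $x$ contributes at least $\ord^X_xR$.
\end{proof}

\begin{lemma}\label{lem_dichotomy}
Let $X$ be a totally invariant variety of dimension $p\geq1$. There are a totally invariant analytic set $\Ec_X\subsetneq X$, possibly empty, and a constant $\gamma_X>0$ such that $\#f^{-n}(a)\geq\gamma_Xd^{pn}$ for $a\in X\setminus\Ec_X$ and $n\geq0$. Every totally periodic variety $Y\subsetneq X$ lies in $\Ec_X$.
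\end{lemma}

\begin{proof}
Put $N_n(a):=\#f^{-n}(a)$. The sets $\{N_n\leq t\}$ are constructible, and they are closed because $f^n$ is open. So they are algebraic.

The map $f:X\to X$ has degree $d^p$, since $\int_Xf^*(\omega^p)=d^p\int_X\omega^p$. Hence there is a homogeneous polynomial $R\not\equiv0$ on $X$ such that $N_1=d^p$ on $X\setminus\{R=0\}$. Let $A:=\deg(X)\deg(R)$. For $a\in X$, Lemma \ref{lem_bezout} shows that $R$ vanishes at no more than $Ad^{(p-1)n}$ points of $f^{-n}(a)$. Therefore
$$N_{n+1}\geq d^p\big(N_n-Ad^{(p-1)n}\big)\quad\mbox{on }X.$$
Since $d\geq2$, the integer-valued functions $D_n:=N_n-2Ad^{(p-1)n}$ satisfy
$$D_{n+1}\geq d^pD_n\quad\mbox{on }X.$$
Thus the algebraic sets $X\cap\{D_n\leq0\}$ decrease. From some index $n_0$ on, they are equal to a fixed set $\Ec_X$. We have $\Ec_X\neq X$, because $N_n=d^{pn}$ at a generic point of $X$.

On $\Ec_X$ we have $N_n=O(d^{(p-1)n})$. On $X\setminus\Ec_X$ we have $D_{n_0}\geq1$, so $N_n\geq d^{p(n-n_0)}$ for $n\geq n_0$. This also holds for $n<n_0$, and we take $\gamma_X:=d^{-pn_0}$. Comparing the two growth rates, we deduce from $N_n(a)\leq N_{n+1}(f(a))$ that $f^{-1}(\Ec_X)\subset\Ec_X$.

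Finally, suppose that $f^{-l}(Y)=Y\subsetneq X$. Apply Lemma \ref{lem_bezout} to a polynomial vanishing on $Y$ but not on $X$. We get $N_{ln}=O(d^{(p-1)ln})$ on $Y$, so $Y\subset\Ec_X$.
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{th_fibers}.}
We show by induction on the dimension that a totally periodic variety $X$ contains only finitely many others. This is clear for a point. Otherwise, apply Lemma \ref{lem_dichotomy} to an iterate of $f$ for which $X$ is totally invariant. Each totally periodic variety $Y\subsetneq X$ lies in a component of $\Ec_X$, and these components are totally periodic of smaller dimension. This completes the induction, and the case $X=\P^k$ is the first assertion.

For the second one, let $\gamma$ be the minimum of $1$ and of the constants $\gamma_X$. Given $a$, take a totally invariant variety $X$ of smallest dimension containing $a$. Then either $X$ is a point or $a\notin\Ec_X$, and in both cases the estimate holds. \hfill$\square$

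\section{Lelong numbers along fibers}\label{sec_lelong}

This section contains the main step of the proof.

\begin{theorem}\label{th_lelong}
Suppose that all totally periodic varieties are totally invariant. Let $u$ be a $T$-psh function which is identically $-\infty$ on none of them. Then
$$\sup_{a\in\P^k}\ \min_{x\in f^{-n}(a)}\nu(u,x)=o(d^{-n})\quad\mbox{as }n\to\infty.$$
\end{theorem}

\begin{proof}
If not, there are $\alpha>0$, an infinite set $I\subset\N$ and fibers $F_n=f^{-n}(a_n)$, for $n\in I$, such that $\nu(u,\cdot)\geq\alpha d^{-n}$ on $F_n$. By Theorem \ref{th_fibers}, after shrinking $I$, there is a single totally invariant variety $X$, of dimension $p$, with
$$F_n\subset X\quad\mbox{and}\quad\#F_n\geq\gamma d^{pn}\quad\mbox{for }n\in I.$$
Fix $x_0\in X$ with $u(x_0)>-\infty$. Since $u=-\infty$ on $F_n$, we have $p\geq1$.

\medskip\noindent{\it The polynomials.}
Fix an integer $b\geq(k+1)/\alpha$ and put $A:=3kb$. For $n\in I$, apply Lemma \ref{lem_poly} with $m=bd^n$ to the union of the $F_l$ with $l\in I$, $l\leq n$. We obtain a homogeneous polynomial $P_n$ of degree $Ad^n$, with $P_n\not\equiv0$ on $X$, whose order of vanishing at each point of such an $F_l$ is at least
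\begin{equation}\label{eq_order}
(k+1)d^{n-l}-k\geq d^{n-l}.
\end{equation}
By Lemma \ref{lem_bezout}, a fixed polynomial which is not identically zero on $X$ vanishes at only $O(d^{(p-1)n})$ points of $F_n$. So we can choose inductively $n_1<n_2<\cdots$ in $I$ such that
\begin{equation}\label{eq_half}
\#\big(F_{n_{j+1}}\setminus\{P_{n_j}=0\}\big)\geq\frac\gamma2\,d^{pn_{j+1}}\quad\mbox{for all }j\geq1.
\end{equation}

\medskip\noindent{\it Linear independence.}
Let $V_m$ be the space of homogeneous polynomials of degree $m$, modulo those vanishing on $X$. Put $\epsilon:=\gamma/(3\deg X)$. Given integers $q\geq1$ and $n\geq n_{q+1}$, define
$$m:=\lfloor\epsilon d^n\rfloor\quad\mbox{and}\quad Q_j:=(P_{n_j})^{d^{n-n_j}}\quad\mbox{for }1\leq j\leq q.$$
All the $Q_j$ have degree $Ad^n$. We claim that the linear map
$$(V_m)^q\to V_{m+Ad^n},\qquad(R_1,\ldots,R_q)\mapsto Q_1R_1+\cdots+Q_qR_q$$
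is injective.

Suppose that $(R_1,\ldots,R_q)\neq0$ is in the kernel. Let $j$ be the first index with $R_j\not\equiv0$ on $X$, and put $l:=n_{j+1}$. Then
$$Q_jR_j=-\sum_{i>j}Q_iR_i\quad\mbox{on }X.$$
For $i>j$ we have $n_i\geq l$. So by (\ref{eq_order}), $Q_i$ vanishes to order at least $d^{n_i-l}d^{n-n_i}=d^{n-l}$ at each point of $F_l$. Dividing by $Q_j$, we get $\ord^X_xR_j\geq d^{n-l}$ at each $x\in F_l$ with $P_{n_j}(x)\neq0$. Now (\ref{eq_half}) and Lemma \ref{lem_bezout} give
$$\frac\gamma2\,d^{pl}\,d^{n-l}\leq\deg(X)\,m\,d^{(p-1)l}\leq\frac\gamma3\,d^n\,d^{(p-1)l}.$$
This is false, and the claim follows.

\medskip\noindent{\it The dimension count.}
We have shown that $q\dim V_m\leq\dim V_{m+Ad^n}$. For $m$ large, $\dim V_m$ is the Hilbert polynomial of $X$, which has degree $p$ in $m$. Letting $n\to\infty$ with $q$ fixed, we obtain $q\leq(1+A/\epsilon)^p$. But $q$ is arbitrary, while $A$ and $\epsilon$ do not depend on it. This is the desired contradiction.
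\end{proof}

\section{Uniform convergence towards the Green current}

We can now conclude. By Theorem \ref{th_fibers} and the remarks following it, there are finitely many totally invariant analytic sets. So the set $\Ec$ of the introduction is analytic, totally invariant and different from $\P^k$. It may be empty.

For $M>0$, let $\Gc_M$ be the set of $T$-psh functions $u\leq0$ such that $\max_Yu\geq-M$ for $Y=\P^k$ and for every irreducible component $Y$ of $\Ec$.

\begin{theorem}\label{th_uniform}
For every $M>0$, the functions $d^{-n}u\circ f^n$ tend to $0$ in $L^1$, uniformly with respect to $u\in\Gc_M$.
\end{theorem}

Consider a family of $T$-psh functions which is bounded in $L^1(\P^k)$ and in $L^1(Y)$ for each component $Y$ of $\Ec$. By the submean inequality it is uniformly bounded above, and its maxima on $\P^k$ and on each $Y$ are bounded below. So it lies in some $\Gc_M$ once a common constant is subtracted. Thus Theorem \ref{th_uniform} contains \cite[Theorem 7.1]{DS08}.

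\begin{lemma}\label{lem_minimal}
Every totally periodic variety $X\neq\P^k$ contains an irreducible component of $\Ec$.
\end{lemma}

\begin{proof}
If $f^{-l}(X)=X$, then $X\cup f^{-1}(X)\cup\ldots\cup f^{-l+1}(X)$ is totally invariant. It therefore contains a minimal set $E$. A component $Y$ of $E$ lies in some $f^{-j}(X)$, so $X$ contains $f^j(Y)$, which is again a component of $E$. Distinct minimal sets are disjoint, since their intersection is totally invariant. So $f^j(Y)$ is a component of $\Ec$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th_uniform}.}
The set $\Gc:=\Gc_M$ is compact by (A). It satisfies $L\Gc\subset\Gc$ because $f$ permutes the components of $\Ec$. By Lemma \ref{lem_minimal}, no element of $\Gc$ is identically $-\infty$ on a totally periodic variety. The compact sets $L^n\Gc$ decrease, so it suffices to show that their intersection is $\{0\}$. Neither this intersection nor the above properties of $\Gc$ change when $f$ is replaced by an iterate. Hence we may assume that all totally periodic varieties are totally invariant.

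Let $v$ be in the intersection and write $v=L^nv_n$ with $v_n\in\Gc$. Since $L$ is injective, $L^jv_{n+j}=v_n$. Choose a subsequence $(v_{n_i})$ converging to some $w\in\Gc$. For each $j\geq0$, let $w_j$ be a limit value of $(v_{n_i+j})$ as $i\to\infty$. By continuity, $L^jw_j=w$.

Since $v=L^{n_i+j}v_{n_i+j}$, Proposition \ref{prop_jacobian} and then inequality (\ref{eq_pullback}) give
$$\|v\|_{L^1}\leq c\,\nu(w_j)\leq c\,d^j\sup_{a\in\P^k}\ \min_{x\in f^{-j}(a)}\nu(w,x).$$
By Theorem \ref{th_lelong} applied to $w$, the right-hand side tends to $0$ as $j\to\infty$. So $v=0$. \hfill$\square$

\bigskip

\noindent{\bf Proof of Theorems \ref{th_hyp} and \ref{th_current}.}
Write $S=T+\ddc u$ with $u\leq0$ $T$-psh. The hypothesis on $S$ says that $u\in\Gc_M$ for some $M$. Therefore $d^{-n}(f^n)^*(S)=T+\ddc L^nu$ tends to $T$. This applies to $S=s^{-1}[H]$, whose local potentials are finite outside $H$. \hfill$\square$

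\end{document}
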